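# A one-sided cluster multiplication formula, and a quantum multiplication theorem for quivers with potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Caldero–Keller theorem computes the sum of two integrals of cluster characters, one over $\mathbb P\mathrm{Ext}^1(M,N)$ and one over $\mathbb P\mathrm{Ext}^1(N,M)$. We compute each integral separately, in terms of the product and the Poisson bracket of $X_M$ and $X_N$. The formulas of Caldero–Keller, Palu and Keller–Plamondon–Qin follow. We also prove a quantum multiplication theorem for arbitrary quivers with polynomial potential, extending the Hall algebra approach to quantum cluster algebras beyond the acyclic case.

## 1. Introduction

### 1.1. Known results

Write $\mathrm{mt}\,\varepsilon$ for the middle term of an extension $\varepsilon$, and $\int$ for integration against the Euler characteristic. For cluster categories of Dynkin type, Caldero and Keller [CK] proved

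$$\dim\mathrm{Ext}^1(M,N)\,X_MX_N=\int_{\mathbb P\mathrm{Ext}^1(M,N)}X_{\mathrm{mt}\,\varepsilon}+\int_{\mathbb P\mathrm{Ext}^1(N,M)}X_{\mathrm{mt}\,\eta}.\tag{1}$$

Xiao and Xu [XX, Xu] extended this to acyclic quivers. Palu [Pa2] extended it to Hom-finite 2-Calabi–Yau categories with a cluster-tilting object and constructible cones. The strongest form we know is due to Keller, Plamondon and Qin [KPQ]: for every nonzero subspace $H\subseteq\mathrm{Ext}^1(M,N)$,

$$\dim H\cdot X_MX_N=\int_{\mathbb PH}X_{\mathrm{mt}\,\varepsilon}+\int_{\mathbb P\mathrm{Ext}^1(N,M)\setminus\mathbb PH^\perp}X_{\mathrm{mt}\,\eta}.\tag{2}$$

Ding, Xu and Zhou [DXZo] carried (2) over to Frobenius extriangulated categories. These formulas do not evaluate either integral in (1) by itself.

Quantum multiplication theorems and Hall algebra realizations are known for acyclic quivers [BR, DXZa, CDZ]. The recent papers [FZ, SXX] also treat the acyclic case. For general 2-Calabi–Yau categories, [CXX, XXY] give formulas with auxiliary weights that depend on the extension, and not only on its middle term. For quivers with potential, Efimov [Ef] and Davison [Da] express quantum cluster *monomials* through vanishing cycles; see also [Fe].

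### 1.2. The one-sided formula

We work in the setting of [Pa2, KPQ]. Let $\mathcal C$ be a Hom-finite, Krull–Schmidt, 2-Calabi–Yau triangulated category over $\mathbb C$, with constructible cones and a basic cluster-tilting object $T$ having $n$ summands. Put $A=\mathrm{End}(T)$ and $F=\mathrm{Hom}(T,-)$. Let $g_M\in\mathbb Z^n$ be the index of $M$, and set

$$E(M,N)=\{\varepsilon:M\to\Sigma N\mid F\varepsilon=0\},\qquad e(M,N)=\dim E(M,N).$$

The number $e(M,N)$ is the E-invariant of [DWZ2, DF].

For $A$-modules put $\langle C,D\rangle=\hom(C,D)-\mathrm{ext}^1(C,D)$, where lower case denotes dimension. By [Pa1, Theorem 3.4] there is a skew form $\lambda$ on $\mathbb Z^n$ with

$$\lambda(\underline\dim\,C,\underline\dim\,D)=\langle C,D\rangle-\langle D,C\rangle.$$

Define $\theta:\mathbb Z^n\to\mathbb Z^n$ by $\theta a\cdot b=\lambda(a,b)$. On $\Gamma=\mathbb Z^n\times\mathbb Z^n$ define

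$$\Omega((g,a),(g',b))=g\cdot b-g'\cdot a-\lambda(a,b).$$

Give $\mathbb Z[\Gamma]$ the Poisson bracket $\{z^\gamma,z^{\gamma'}\}=\Omega(\gamma,\gamma')z^{\gamma+\gamma'}$. With $\alpha_i$ the standard basis, put $x_i=z^{(-\alpha_i,0)}$ and $y^a=z^{(\theta a,a)}$. The bracket is a compatible bracket, in the sense of [GSV], for principal coefficients $y$.

Let $\mathrm{Gr}^a(L)$ be the variety of submodules $U\subseteq L$ with $\underline\dim\,L/U=a$. The cluster character with principal coefficients is

$$X_M=\sum_a\chi(\mathrm{Gr}^a(FM))\,z^{(g_M,a)}.$$

At $y=1$ it is the character of [CK, Pa1]. For $\varepsilon:M\to\Sigma N$ put

$$X_\varepsilon=y^{\delta(\varepsilon)}X_{\mathrm{mt}\,\varepsilon},\qquad\delta(\varepsilon)=\underline\dim\,\mathrm{im}\,F\varepsilon.$$

**Theorem A.** *For all $M,N\in\mathcal C$,*

$$\int_{\mathbb P\mathrm{Ext}^1(M,N)}X_\varepsilon=e(M,N)\,X_MX_N+\{X_M,X_N\}.\tag{3}$$

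*More generally, for every subspace $H\subseteq\mathrm{Ext}^1(M,N)$, with annihilator $H^\perp\subseteq\mathrm{Ext}^1(N,M)$,*

$$\int_{\mathbb PH}X_\varepsilon-\int_{\mathbb PH^\perp}X_\eta=(\dim H-e(N,M))\,X_MX_N+\{X_M,X_N\}.\tag{4}$$

We have $e(M,N)+e(N,M)=\dim\mathrm{Ext}^1(M,N)$, so the symmetric part of (3) gives (1). Subtracting the case $H=0$ from (4) gives (2). The antisymmetric part of (3) is the new information. It is an analogue of Goldman's bracket formula for curves on surfaces [Go].

**Corollary.** *The $\mathbb Z[y]$-span of the cluster characters is a Poisson subalgebra of $\mathbb Z[\Gamma]$, and*

$$2\{X_M,X_N\}=\int_{\mathbb P\mathrm{Ext}^1(M,N)}X_\varepsilon-\int_{\mathbb P\mathrm{Ext}^1(N,M)}X_\eta+(e(N,M)-e(M,N))X_{M\oplus N}.$$

Both assertions follow from (3) and $X_MX_N=X_{M\oplus N}$.

For acyclic quivers, (3) is suggested by differentiating the known quantum formulas at $q=1$. We have not found it stated even in Dynkin type, and our proof uses no quantization.

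### 1.3. The quantum theorem

Let $Q$ be any quiver with $n$ vertices and no loops or 2-cycles. Put

$$\chi_Q(a,b)=a\cdot b-\sum_{i\to j}a_ib_j,\qquad\lambda(a,b)=\chi_Q(a,b)-\chi_Q(b,a),$$

and define $\theta,\Omega$ as above.

Let $W$ be a finite linear combination of cycles over a finite field $k_0$ of odd characteristic. Let $k=\mathbb F_q$ be an extension of $k_0$ of even degree, and let $A$ be the completed Jacobian algebra over $k$. It may be infinite-dimensional.

A *presentation* $M$ is a map of finitely generated projective $A$-modules with finite-dimensional cokernel $\bar M$. Section 2 recalls $g_M$, $E(M,N)$ and the middle terms $Y_h$ for presentations. In Section 4 we define a square root $v\in K=\overline{\mathbb Q}_\ell$ of $q$, and a weight $w(C)\in K$ for each finite-dimensional module $C$.

In the quantum torus $\mathcal T=\bigoplus_{\gamma\in\Gamma}KZ^\gamma$, with $Z^\gamma Z^{\gamma'}=v^{\Omega(\gamma,\gamma')}Z^{\gamma+\gamma'}$, define

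$$\mathsf X_M=\sum_a\ \sum_{U\in\mathrm{Gr}^a(\bar M)(k)}v^{\chi_Q(a,a)-g_M\cdot a}\,w(\bar M/U)\,Z^{(g_M,a)}.$$

The elements $x_i=Z^{(-\alpha_i,0)}$ and $y_i=Z^{(\theta\alpha_i,\alpha_i)}$ form a quantum seed [BZ] with principal coefficients and exchange matrix $b_{ij}=\lambda(\alpha_j,\alpha_i)$. We specialize its quantum parameter $q^{1/2}$ to $v$. Call a seed *admissible* if it is reached by a sequence along which the mutations of $(Q,W)$ have no 2-cycles.

**Theorem B.**

(a) *For all presentations $M,N$,*
$$\mathsf X_M\mathsf X_N=q^{-e(M,N)}\sum_{h\in E(M,N)}\mathsf X_{Y_h}.$$

(b) *Every monomial in the mutable quantum cluster variables of an admissible seed equals $\mathsf X_R$ for some $R$.*

(c) *Every $\mathsf X_M$ is a Laurent polynomial in every admissible seed.*

Thus $M\mapsto\mathsf X_M$ is a homomorphism from the Hall algebra of presentations. If $W$ is non-degenerate, the algebra generated by its image and the $y_i^{\pm1}$ lies between the quantum cluster algebra and the upper quantum cluster algebra. For any $Q$, any finite set of seeds is admissible for suitable $k_0$ and $W$, by [DWZ1, §7] over $\overline{\mathbb F}_p$.

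For acyclic $Q$ we have $w=1$, and (a) is the known formula of [BR, DXZa]. Part (b) is a finite-field counterpart of Efimov's theorem, which we deduce from (a). The new content is (a) and (c), for all objects and all $(Q,W)$.

Subtracting the two orders in (a) gives

$$\frac{q^{e(M,N)}\mathsf X_M\mathsf X_N-q^{e(N,M)}\mathsf X_N\mathsf X_M}{q-1}=\sum_{[h]\in\mathbb PE(M,N)}\mathsf X_{Y_h}-\sum_{[h]\in\mathbb PE(N,M)}\mathsf X_{Y_h}.\tag{5}$$

This is a $q$-analogue of (4) for $H=E(M,N)$. We do not claim a $q$-analogue for other $H$. Nor do we claim that $\mathsf X_M$ specializes to $X_M$ for arbitrary $M$.

## 2. Presentations

In this section $k$ is any field, and $A$ is a completed path algebra modulo a closed ideal contained in the square of the arrow ideal. This covers both settings above.

For a presentation $M=(d:P_1\to P_0)$ put $g_M=[P_0]-[P_1]$. For a finite-dimensional module $L$ put

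$$E(M,L)=\mathrm{coker}\big(\mathrm{Hom}(P_0,L)\to\mathrm{Hom}(P_1,L)\big).$$

The functor $E(M,-)$ is right exact and contains $\mathrm{Ext}^1(\bar M,-)$. Moreover

$$g_M\cdot\underline\dim\,L=\hom(\bar M,L)-\dim E(M,L),\qquad E(M,L)^*=\mathrm{Hom}(L,\tau M),\tag{6}$$

where $\tau M=\ker(\nu d)$ and $\nu$ is the Nakayama functor.

For $N=(d':P_1'\to P_0')$ put $E(M,N)=E(M,\bar N)$, and let $e(M,N)$ be its dimension. This space is $\mathrm{Hom}(M,N[1])$ in the homotopy category. A class represented by $h:P_1\to P_0'$ has middle term

$$Y_h=\begin{pmatrix}d&0\\h&d'\end{pmatrix},\qquad g_{Y_h}=g_M+g_N.$$

There is an exact sequence $\bar N\to\bar Y_h\to\bar M\to0$.

Given an exact sequence $\bar N\to\bar Y\to\bar M$ and submodules $U\subseteq\bar M$, $V\subseteq\bar N$, a *lift* of $(U,V)$ is a submodule $Y'\subseteq\bar Y$ with image $U$ and preimage $V$. Throughout, we write

$$C=\bar M/U,\qquad D=\bar N/V,\qquad a=\underline\dim\,C,\qquad b=\underline\dim\,D.$$

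**Lemma 1.** (i) *The classes $h\in E(M,N)$ for which $(U,V)$ has a lift in $\bar Y_h$ form a subspace of codimension*
$$\hom(U,D)+\langle C,D\rangle-g_M\cdot b.$$

(ii) *If $k=\mathbb F_q$ and $\phi$ is a function on isomorphism classes of modules, then*
$$q^{-e(M,N)}\sum_{h\in E(M,N)}\ \sum_{\text{lifts }Y'}\phi(\bar Y_h/Y')=q^{g_M\cdot b-\hom(C,D)}\sum_{\beta\in\mathrm{Ext}^1_A(C,D)}\phi(\mathrm{mt}\,\beta).$$

*Proof.* Let $\tilde U\subseteq P_0$ be the preimage of $U$. The submodules of $P_0\oplus\bar N$ that project onto $\tilde U$ and meet $\bar N$ in $V$ correspond, through graphs, to maps $\zeta:\tilde U\to D$.

Such a submodule descends to $\bar Y_h$ exactly when $\zeta d=\bar h$, where $\bar h:P_1\to D$ is induced by $h$. The quotient $\bar Y_h/Y'$ is then the pushout of $0\to\tilde U\to P_0\to C\to0$ along $-\zeta$. We have exact sequences

$$0\to\mathrm{Hom}(U,D)\to\mathrm{Hom}(\tilde U,D)\xrightarrow{\ \circ d\ }\mathrm{Hom}(P_1,D),$$
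$$0\to\mathrm{Hom}(C,D)\to\mathrm{Hom}(P_0,D)\to\mathrm{Hom}(\tilde U,D)\to\mathrm{Ext}^1(C,D)\to0.$$

The space $\mathrm{Hom}(P_1,\bar N)$ surjects onto both $E(M,N)$ and $\mathrm{Hom}(P_1,D)$. Hence the codimension in (i) is $\dim\mathrm{coker}(\circ d)$, which the two sequences compute.

For the same reason, the left side of (ii) is $q^{-\hom(P_1,D)}$ times the sum over all $\zeta$ of the value of $\phi$ on the pushout. Each extension class arises from $q^{\hom(P_0,D)-\hom(C,D)}$ maps $\zeta$. ∎

## 3. Proof of Theorem A

We use the following standard facts [KR, Pa1].

* Every $M$ lies in a triangle $T_1\to T_0\to M\to\Sigma T_1$ with $T_0,T_1\in\mathrm{add}\,T$, and $g_M=[T_0]-[T_1]$.
* A morphism is killed by $F$ if and only if it factors through $\mathrm{add}\,\Sigma T$.
* $F$ identifies $\mathrm{add}\,T$ with the projective modules and $\mathrm{add}\,\Sigma^2T$ with the injective modules. It is bijective on morphisms out of $\mathrm{add}\,T$ and on morphisms into $\mathrm{add}\,\Sigma^2T$.
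* For $\varepsilon:M\to\Sigma N$ one has $g_{\mathrm{mt}\,\varepsilon}=g_M+g_N-\theta\delta(\varepsilon)$ [Pa1, §§2–3].

For $U\subseteq FM$ and $V\subseteq FN$, let $\mathcal L(U,V)\subseteq\mathrm{Ext}^1(M,N)$ be the set of $\varepsilon$ for which $(U,V)$ has a lift in $F(\mathrm{mt}\,\varepsilon)$. Define $\mathcal L(V,U)\subseteq\mathrm{Ext}^1(N,M)$ symmetrically.

The set of triples $(\varepsilon,U,V)$ with $\varepsilon\in\mathcal L(U,V)$ is constructible [Pa2, §3; KPQ, §2.2]. This is our only use of constructible cones.

### 3.1. Duality

The next lemma is due to Caldero–Keller in Dynkin type and to Palu in general. We include a short proof.

**Lemma 2.** *$\mathcal L(U,V)$ is a subspace, and $\mathcal L(U,V)^\perp=\mathcal L(V,U)$.*

*Proof.* Choose triangles

$$T_U\xrightarrow{f_U}M\xrightarrow{\pi_U}M^U\to\Sigma T_U,\qquad M_U\xrightarrow{\iota_U}M\xrightarrow{j_U}I_U\xrightarrow{\partial_U}\Sigma M_U,$$

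with $T_U\in\mathrm{add}\,T$, $I_U\in\mathrm{add}\,\Sigma^2T$ and $\mathrm{im}\,Ff_U=U=\ker Fj_U$. Then $F\pi_U$ is the quotient by $U$, and $F\iota_U$ is the inclusion of $U$. Do the same for $V\subseteq FN$.

For a triangle $N\xrightarrow iY\xrightarrow pM\xrightarrow\varepsilon\Sigma N$, we show that the following are equivalent:

1. $\varepsilon\in\mathcal L(U,V)$;
2. $\varepsilon=\Sigma\iota_V\circ\varepsilon'\circ\pi_U$ for some $\varepsilon':M^U\to\Sigma N_V$;
3. $\Sigma\pi_V\circ\varepsilon\circ\iota_U=0$.

*1 ⇒ 2.* Let $Y'$ be a lift. By projectivity there is $s:T_U\to Y$ with $ps=f_U$ and $\mathrm{im}\,Fs\subseteq Y'$. Since $FN/V$ embeds in $FY/Y'$, injectivity gives $r:Y\to I_V$ with $ri=j_V$ and $Fr(Y')=0$. Thus $rs=0$.

Complete $(1_N,r)$ to a morphism of triangles. We obtain $\varphi:M\to\Sigma N_V$ with $\varphi p=\partial_Vr$ and $\varepsilon=-\Sigma\iota_V\circ\varphi$. As $\varphi f_U=\partial_Vrs=0$, the map $\varphi$ factors through $\pi_U$.

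*2 ⇒ 3.* Both $\pi_U\iota_U$ and $\pi_V\iota_V$ are killed by $F$. So $\Sigma(\pi_V\iota_V)\circ\varepsilon'\circ\pi_U\iota_U$ factors through a morphism from $\mathrm{add}\,\Sigma T$ to $\mathrm{add}\,\Sigma^2T$. Such a morphism is zero.

*3 ⇒ 1.* Write $\varepsilon\iota_U=\Sigma f_V\circ\kappa$, and form a triangle $T_V\to Y_0\to M_U\xrightarrow\kappa\Sigma T_V$. It maps to the triangle of $\varepsilon$ with outer components $f_V$ and $\iota_U$. Let $Y'$ be the image of $FY_0\to FY$.

Since $FY_0\to FM_U$ is onto, $Fp(Y')=U$. Since $F\iota_U$ is injective, $Y'\cap\ker Fp=Fi(V)$. It remains to see that $\ker Fi\subseteq V$.

By condition 3, $\Sigma\pi_V\circ\varepsilon$ factors through $I_U$. Therefore $\pi_V\circ\Sigma^{-1}\varepsilon$ factors through $\mathrm{add}\,\Sigma T$. This gives $\ker Fi=\mathrm{im}\,F\Sigma^{-1}\varepsilon\subseteq V$.

By condition 2, $\mathcal L(U,V)$ is the image of $\mathrm{Ext}^1(M^U,N_V)\to\mathrm{Ext}^1(M,N)$. Its annihilator is the kernel of the transpose $\mathrm{Ext}^1(N,M)\to\mathrm{Ext}^1(N_V,M^U)$. By condition 3, with the roles exchanged, that kernel is $\mathcal L(V,U)$. ∎

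Since $\mathcal L(FM,FN)=E(M,N)$, we obtain

$$E(M,N)^\perp=E(N,M),\qquad e(M,N)+e(N,M)=\dim\mathrm{Ext}^1(M,N).$$

### 3.2. A pointwise dimension formula

**Lemma 3.** *For every subspace $H\subseteq\mathrm{Ext}^1(M,N)$,*

$$\begin{aligned}&\dim(H\cap\mathcal L(U,V))-\dim(H^\perp\cap\mathcal L(V,U))\\&\qquad=\dim H-e(N,M)+\Omega((g_M,a),(g_N,b))-\hom(U,D)+\hom(V,C).\end{aligned}$$

*Proof.* By Lemma 2 the left side equals
$$\dim H+\dim\mathcal L(U,V)-\dim\mathrm{Ext}^1(M,N).$$
So it suffices to treat one subspace. We take $H=E(M,N)$.

Choose a triangle $T_1\to T_0\to M\xrightarrow c\Sigma T_1$. Then $FT_1\to FT_0$ is a presentation with cokernel $FM$ and vector $g_M$. Do the same for $N$. The map $h\mapsto\Sigma h\circ c$, for $h:T_1\to N$, identifies the space $E(M,N)$ of Section 2 with that of §1.2.

By the octahedral axiom, the middle term $Y$ of $\Sigma h\circ c$ is the homotopy pushout of $T_0\leftarrow T_1\to N$. Applying $F$ to $T_1\to T_0\oplus N\to Y\to\Sigma T_1$ identifies $FN\to FY\to FM$ with the sequence of Section 2, up to the sign of $h$.

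Lemma 1(i) now gives

$$\dim(E(M,N)\cap\mathcal L(U,V))=e(M,N)+g_M\cdot b-\langle C,D\rangle-\hom(U,D).$$

Subtract the same formula with $(M,U)$ and $(N,V)$ exchanged. ∎

### 3.3. A global cancellation

The two Hom terms in Lemma 3 need not cancel pointwise. They cancel after integration, as one sees by comparing two Białynicki-Birula decompositions. Put

$$G_m=\coprod_{a+b=m}\mathrm{Gr}^a(FM)\times\mathrm{Gr}^b(FN).$$

**Lemma 4.** *For each $m$, $\ \int_{G_m}\hom(U,D)=\int_{G_m}\hom(V,C)$.*

*Proof.* Stratify $G_m$ by locally closed sets $S$ on which $\hom(U,D)=r_S$ and $\hom(V,C)=r'_S$ are constant. On each stratum these Hom spaces form vector bundles, being kernels of bundle maps of constant rank.

A submodule of $FM\oplus FN$ is determined by its projection $U$ to $FM$, its intersection $V$ with $FN$, and an arbitrary map $U\to D$. So the disjoint union of the first family of bundles maps bijectively to $\mathrm{Gr}^m(FM\oplus FN)$. By symmetry, so does that of the second.

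Let $P$ be the virtual Poincaré polynomial, normalized by $P(\mathbb A^1)=t^2$ and $P|_{t=1}=\chi$. Then

$$\sum_SP(S)\,t^{2r_S}=P(\mathrm{Gr}^m(FM\oplus FN))=\sum_SP(S)\,t^{2r'_S}.$$

Differentiate at $t=1$. The derivatives of the $P(S)$ cancel, leaving $\sum_S\chi(S)r_S=\sum_S\chi(S)r'_S$. ∎

### 3.4. Conclusion

Let $\varepsilon\in\mathcal L(U,V)$ have triangle $N\xrightarrow iY\xrightarrow pM\to\Sigma N$. The lifts $Y'$ of $(U,V)$ correspond to splittings of

$$0\to D\to(Fp)^{-1}(U)/Fi(V)\to U\to0.$$

They form an affine space, and each satisfies $\underline\dim\,FY/Y'=a+b-\delta(\varepsilon)$. Together with the formula for $g_Y$, this gives

$$X_\varepsilon=\sum_m\chi\{(U,V)\in G_m:\varepsilon\in\mathcal L(U,V)\}\;z^{(g_M+g_N,m)}.$$

Apply Fubini's theorem and $\chi(\mathbb P^{r-1})=r$. The left side of (4) becomes

$$\sum_mz^{(g_M+g_N,m)}\int_{G_m}\Big(\dim(H\cap\mathcal L(U,V))-\dim(H^\perp\cap\mathcal L(V,U))\Big).$$

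By Lemmas 3 and 4 this equals

$$\sum_{a,b}\Big(\dim H-e(N,M)+\Omega((g_M,a),(g_N,b))\Big)\chi(\mathrm{Gr}^aFM)\,\chi(\mathrm{Gr}^bFN)\,z^{(g_M+g_N,a+b)}.$$

This is the right side of (4). Taking $H=\mathrm{Ext}^1(M,N)$ gives (3). ∎

## 4. The quantum multiplication formula

We now use the setting of §1.3. The weights below give a finite-field version of the integration map of Kontsevich and Soibelman [KS].

### 4.1. Weights

Fix a prime $\ell\ne\mathrm{char}\,k$ and a nontrivial character $\psi:k\to K^\times$. Let $\eta$ be the generic point of the henselization of $\mathbb P^1_k$ at $t=\infty$. Fix $\sigma\in\mathrm{Gal}(\bar\eta/\eta)$ lifting geometric Frobenius.

For a function $f$ on a smooth $k$-variety $X$, let $\Psi_f$ be the nearby cycles of the Artin–Schreier sheaf $\mathcal L_\psi(tf)$ on $X\times\eta$. Put

$$w_f(x)=\mathrm{Tr}(\sigma,(\Psi_f)_{\bar x}),\qquad x\in X(k).$$

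**Lemma 5.**

1. *$w_0=1$. If $\pi$ is smooth at $x$, then $w_{f\circ\pi}(x)=w_f(\pi x)$.*
2. *If $df(x)\ne0$, then $w_f(x)=0$.*
3. *The function $f(x)+f'(x')$ on $X\times X'$ has weight $w_f(x)w_{f'}(x')$.*
4. *Let $\mathbb G_m$ act on a vector space $X_+\oplus X_-\oplus X_0$ with weights $1,-1,0$, and let $f$ be invariant. Then*
$$\sum_{x\in X_+(k)}w_f(x,0,x_0)=q^{\dim X_+}\,w_{f|X_0}(x_0).$$

*Proof.* Part 1 is smooth base change. It reduces part 2 to the identity function on $\mathbb A^1$. There the nearby cycles vanish, by the local acyclicity at infinity of the Fourier kernel [La, Théorème 1.3.1.2]. Part 3 follows from the Künneth formula for nearby cycles [Il, Théorème 4.7].

For part 4, consider hyperbolic localization: restriction to $X_+\oplus X_0$, followed by compactly supported pushforward to $X_0$. It commutes with nearby cycles on $\mathbb G_m$-equivariant complexes, compatibly with the Galois action [Ri, Corollary to Theorem B]. That result is stated for torsion coefficients and passes to $K$ in the usual way.

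Invariance gives $f(x,0,x_0)=f(0,0,x_0)$. So the hyperbolic localization of $\mathcal L_\psi(tf)$ is $\mathcal L_\psi(tf|_{X_0})(-r)[-2r]$, where $r=\dim X_+$. Now apply the trace formula for Weil sheaves [De, §1.4], with the Weil structure given by $\sigma$. ∎

Define $v=w_{x^2}(0)$. Since $-1$ is a square in $k$, the forms $x^2+y^2$ and $xy$ are equivalent. Parts 2 and 4 give $w_{xy}(0,0)=q$, so $v^2=q$ by part 3.

Let $\mathrm{Rep}_a$ be the affine space of representations of $Q$ of dimension $a$. For $C\in\mathrm{Rep}_a(k)$ define

$$w(C)=w_{\mathrm{Tr}W}(C).$$

By part 1 this depends only on the isomorphism class of $C$. The partial derivatives of $\mathrm{Tr}W$ are the matrix entries of the cyclic derivatives of $W$. Hence the finite-dimensional $A$-modules are exactly the nilpotent critical points.

**Lemma 6.** *For $A$-modules $C,D$ of dimensions $a,b$,*
$$q^{-\hom(C,D)}\sum_{\beta\in\mathrm{Ext}^1_A(C,D)}w(\mathrm{mt}\,\beta)=q^{-\chi_Q(a,b)}w(C)w(D).$$

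*Proof.* Decompose $\mathrm{Rep}_{a+b}$ into blocks, and let $\mathbb G_m$ act by rescaling the spaces $D_i$. Then $X_0=\mathrm{Rep}_a\times\mathrm{Rep}_b$ and $X_+=\bigoplus_{i\to j}\mathrm{Hom}_k(C_i,D_j)$. By parts 3 and 4 of Lemma 5, the sum of $w$ over $X_+\times\{(C,D)\}$ is $q^{\dim X_+}w(C)w(D)$.

The map $X_+\to\mathrm{Ext}^1_{kQ}(C,D)$ is onto, with kernel of dimension $a\cdot b-\hom(C,D)$. All these extensions are nilpotent. By part 2, those outside $\mathrm{Ext}^1_A(C,D)$ have weight zero. ∎

**Lemma 7.** *Let $S$ be an $A$-module of dimension $s$, defined over $k_0$, with $\mathrm{End}\,S=k$ and $\mathrm{Ext}^1_A(S,S)=0$. Then $w(S)=v^{1-\chi_Q(s,s)}$.*

*Proof.* The kernel of the Hessian of $\mathrm{Tr}W$ at $S$ consists of the cocycles defining self-extensions of $S$ over $A$. By hypothesis it equals the space of coboundaries, which has dimension $s\cdot s-1$. Choose a complement $X'$ over $k_0$. It has dimension $r=1-\chi_Q(s,s)$.

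The action map $\mathrm{GL}_s\times(S+X')\to\mathrm{Rep}_s$ is smooth at $(1,S)$. So $w(S)$ can be computed on $S+X'$. There $\mathrm{Tr}W$ has a nondegenerate critical point at $S$, with value $0$ by nilpotency.

By the Morse lemma, the function is $\sum_{i=1}^rc_ix_i^2$ in étale coordinates at a rational point, with $c_i\in k_0^\times$. Each $c_i$ is a square in $k$. Lemma 5 gives $w(S)=v^r$. ∎

### 4.2. Proof of Theorem B(a)

Group the submodules of the $\bar Y_h$ by the pair $(U,V)$ which they lift. By Lemmas 1(ii) and 6, the contribution of $(U,V)$ to $q^{-e(M,N)}\sum_h\mathsf X_{Y_h}$ is

$$v^\mu\,w(C)w(D)\,Z^{(g_M+g_N,a+b)},$$

where

$$\begin{aligned}\mu&=\chi_Q(a+b,a+b)-(g_M+g_N)\cdot(a+b)+2g_M\cdot b-2\chi_Q(a,b)\\&=\big(\chi_Q(a,a)-g_M\cdot a\big)+\big(\chi_Q(b,b)-g_N\cdot b\big)+\Omega((g_M,a),(g_N,b)).\end{aligned}$$

This is exactly the contribution of $(U,V)$ to $\mathsf X_M\mathsf X_N$. ∎

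**Example.** Let $Q$ be $1\to2\to3\to1$, and let $W$ be this cycle. Take the minimal presentations $M$ of the simple $S_1$ and $N$ of the projective $P(2)$. Then $g_M=\alpha_1-\alpha_2$, $g_N=\alpha_2$, $e(M,N)=1$ and $e(N,M)=0$. The nonsplit middle term is $P(1)$.

In (3), the factor $1+\Omega$ equals $1$ for $(a,b)=(0,0),(\alpha_1,0),(\alpha_1,\alpha_2)$. It vanishes for the other three pairs. This gives the three terms of $X_{P(1)}$.

In Theorem B(a), the coefficient in dimension $(1,1,1)$ reads $v^{-1}=q^{-1}v^{-1}w(S_1\oplus P(2))$. The weight is indeed $q$, so the formula would fail for unweighted point counts.

## 5. Cluster variables and the Laurent property

### 5.1. Recollections

We use the categorification theorems of [DWZ2, KY, Pl], applied to the opposite quiver and dualized. Along an admissible sequence, each seed has presentations $R_1,\dots,R_n$ with the following properties.

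* At the initial seed, $R_i=(P(i)\to0)$.
* $e(R_i,R_j)=0$ for all $i,j$. The vectors $-g_{R_i}$ are the $\mathbf g$-vectors of the seed, and they form a basis of $\mathbb Z^n$.
* Mutation at $j$ changes only $R_j$. Its old and new values are, in some order, $M$ and $N$ with $e(M,N)=1$ and $e(N,M)=0$. The middle term $B$ of a nonzero class in $E(M,N)$ is homotopy equivalent to a sum of copies of the $R_i$, $i\ne j$.

These presentations are defined over $k_0$, because mutation of decorated representations is. The listed properties can be checked over $\bar k$.

By [BZ] and [Tr], together with the constant term theorem of [DWZ2], the quantum cluster variable corresponding to $R_i$ has the form

$$\xi_{R_i}=Z^{(g_{R_i},0)}+\sum_{0\ne a\in\mathbb N^n}c_aZ^{(g_{R_i},a)}.\tag{7}$$

Grade $\mathcal T$ by $\deg Z^{(g,a)}=\sum a_i$, and expand inverses in increasing degree. For a given seed, let $\Lambda$ be its quasi-commutation form and $\xi^u$, $u\in\mathbb Z^{2n}$, its normalized monomials.

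Let $G:\mathbb Z^{2n}\to\Gamma$ send the basis vectors to the $(g_{R_i},0)$ and the $(\theta\alpha_i,\alpha_i)$. It is an isomorphism. Comparing lowest terms shows that $\Lambda=G^*\Omega$ and that $\xi^u$ has lowest term $Z^{Gu}$. In particular, the $\xi^u$ are linearly independent, and the mutable variables of a seed commute.

Let $\mathbf b\in\mathbb Z^{2n}$ be the $j$-th column of the extended exchange matrix, and put $\hat Y=\xi^{\mathbf b}$. Compatibility says $\Lambda(\mathbf b,u)=u_j$. Hence $\hat Y\xi_{R_j}=q\,\xi_{R_j}\hat Y$, and the mutated variable is

$$\xi^u+\xi^{u+\mathbf b}=\xi^u(1+v^{-1}\hat Y),\qquad u=-\mathbf e_j+[-\mathbf b]_+.\tag{8}$$

### 5.2. Proof of Theorem B(b)

By (a), $\mathsf X_{L\oplus L'}=\mathsf X_L\mathsf X_{L'}$ whenever $e(L,L')=0$. So it suffices to prove $\mathsf X_{R_i}=\xi_{R_i}$, which is clear at the initial seed.

Consider a mutation with $M,N,B$ as above, and put $R=\bigoplus_{i\ne j}R_i$. By induction, assume the equality for the $R_i$ with $i\ne j$, and for one of $M,N$.

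**Step 1: the brick of the mutation.** By (6), $\mathrm{Hom}(\bar N,\tau M)$ is spanned by one map $\varphi$. Let $S$ be its image and $s=\underline\dim\,S$. The module $S$ is defined over $k_0$.

Since $S$ is a quotient of $\bar N$, we have $E(N\oplus R,S)=0$. Since $S\subseteq\tau M$, we have $\mathrm{Hom}(\bar R,S)=0$ and $\hom(\bar N,S)=1$. Hence $\mathrm{End}\,S=k$. By (6) and $g_M+g_N=g_B$,

$$g_{R_i}\cdot s=0\quad(i\ne j),\qquad g_N\cdot s=1,\qquad g_M\cdot s=-1.\tag{9}$$

The first equations, together with either of the last two, determine $s$.

Consider an extension $0\to S\to L\to S\to0$. As $\mathrm{Ext}^1(\bar N,S)=0$, the surjection $\bar N\to S$ lifts to $L$. Let $L'$ be the image of the lift. Then $E(R,L')=0=\mathrm{Hom}(\bar R,L')$, so $\underline\dim\,L'=ms$ for an integer $m$. Moreover

$$m=-g_M\cdot\underline\dim\,L'\le\dim E(M,L')\le e(M,N)=1.$$

So $L'\to S$ is an isomorphism, and the extension splits. Lemma 7 therefore applies to $S$.

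**Step 2: a common relation.** Work in the seed containing $M$, and write $G\mathbf b=(g,a)$. Compatibility with the frozen variables gives $g=0$, since $\Omega((g,a),(\theta a',a'))=g\cdot a'$. Compatibility with the mutable variables then gives $a=s$, by (9).

The lowest term of (8) is therefore $Z^{Gu}$. So $Gu=(g_N,0)=(g_B-g_M,0)$, and $\xi^u=\mathsf X_B\xi_M^{-1}$. It follows that

$$\xi_M\xi_N=\mathsf X_B(1+v^{-1}\hat Y),\qquad\xi_N\xi_M=\mathsf X_B(1+v\hat Y).\tag{10}$$

Together with (5), this gives

$$q\,\xi_M\xi_N-\xi_N\xi_M=(q-1)\mathsf X_B=q\,\mathsf X_M\mathsf X_N-\mathsf X_N\mathsf X_M.\tag{11}$$

**Step 3: reduction to one coefficient.** Suppose first that $\mathsf X_M=\xi_M$, and put $\Delta=\mathsf X_N-\xi_N$. Then $\Delta$ commutes with $\xi_{R_i}$ for $i\ne j$, and (11) gives $q\,\xi_M\Delta=\Delta\xi_M$.

If $\Delta\ne0$, take a term $Z^{(g_N,a)}$ of lowest degree in it. By (7), these relations force $g_{R_i}\cdot a=0$ for $i\neq j$, and $g_M\cdot a=-1$. Thus $a=s$.

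Suppose instead that $\mathsf X_N=\xi_N$, and put $\Delta=\mathsf X_M-\xi_M$. Then $q\Delta\xi_N=\xi_N\Delta$. The same argument gives $g_{R_i}\cdot a=0$ and $g_N\cdot a=1$, so again $a=s$.

In both cases, $\Delta\ne0$ would imply that $Z^{(g_B,s)}$ has different coefficients in $\mathsf X_M\mathsf X_N$ and $\xi_M\xi_N$.

**Step 4: that coefficient.** Every quotient of $\bar M$ or $\bar B$ is killed by $E(M,-)$. By (6), its dimension vector $a$ satisfies $g_M\cdot a\ge0$. So $Z^{(g_B,s)}$ does not occur in $\mathsf X_B$. By (10) and $g_B\cdot s=0$, its coefficient in $\xi_M\xi_N$ is $v^{-1}$.

A contribution to its coefficient in $\mathsf X_M\mathsf X_N$ comes from quotients $C$ of $\bar M$ and $D$ of $\bar N$ with $a+b=s$. Then $g_M\cdot b\le-1$, so $\mathrm{Hom}(D,\tau M)\ne0$ by (6). Hence $\varphi$ factors through $D$. Since $b\le s$, we get $D=\bar N/\ker\varphi$ and $C=0$.

By Lemma 7 the coefficient is

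$$v^{g_M\cdot s}\,v^{\chi_Q(s,s)-g_N\cdot s}\,w(S)=v^{-1}.$$

The two coefficients agree, so $\Delta=0$. ∎

### 5.3. Proof of Theorem B(c)

Let $\xi=\mathsf X_R$ be a mutable variable of an admissible seed, so $e(R,R)=0$. Let $\mathrm{Ad}$ be conjugation by $\xi$ on the skew field of fractions of $\mathcal T$.

*Claim: each $\mathsf X_L$ is annihilated by a nonzero polynomial in $\mathrm{Ad}$.*

We use induction on $e(R,L)+e(L,R)$. For $0\ne h\in E(R,L)$, the triangle $L\to Y_h\to R\to L[1]$ gives exact sequences

$$\mathrm{End}(R)\to E(R,L)\to E(R,Y_h)\to0,\qquad0\to E(Y_h,R)\to E(L,R).$$

The first map sends $1$ to $\pm h$. So the induction parameter is strictly smaller for $Y_h$ than for $L$. The dual argument applies to $0\ne h\in E(L,R)$.

By (5), the element $(q^{e(R,L)}\mathrm{Ad}-q^{e(L,R)})\mathsf X_L$ is a finite, possibly empty, linear combination of the $\mathsf X_{Y_h}\xi^{-1}$ for these $h$. Right multiplication by $\xi^{-1}$ commutes with $\mathrm{Ad}$. The claim follows.

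Now $\mathsf X_L$ is Laurent in the initial seed by definition. Suppose it is Laurent in one seed of an admissible sequence, and that the next seed is obtained by mutation at $j$. Use the notation $\xi^u,\mathbf b,\hat Y$ for the new seed, and let $\xi$ be its $j$-th variable.

By (8), the old variables and their inverses lie in the ring $\bigoplus_u\xi^uK(\hat Y)$, where $u$ runs over representatives of $\mathbb Z^{2n}/\mathbb Z\mathbf b$. So we can write

$$\mathsf X_L=\sum_u\xi^u\rho_u(\hat Y)$$

with rational functions $\rho_u$. The operator $\mathrm{Ad}$ rescales each $\xi^u$ and sends $\hat Y$ to $q^{-1}\hat Y$. By the claim, for each $u$ the functions $\rho_u(q^{-m}t)$, $m\ge0$, span a finite-dimensional space. Altogether they therefore have finitely many poles.

Since $q$ is not a root of unity, $\rho_u$ has no pole in $K^\times$. So each $\rho_u$ is a Laurent polynomial, and $\mathsf X_L$ is Laurent in the new seed. ∎
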